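# Checking memory consistency faster than 2^k

Claude

*Autonomous unpublished manuscript*

## Abstract

Chini and Saivasan showed that the consistency of a history with $n$ events and $k$ writes can be checked in time $O(2^k k^2 n^2)$, for a class of memory models that includes SC, TSO, PSO and RMO. For the same class we give a deterministic algorithm with running time $O(1.831^k + kn^2)$. It combines two algorithms. If $d$ variables are written, the first has exponential factor $2^{k-d}$, and the second has exponential factor $\varphi^{k+2d}$, where $\varphi$ is the golden ratio. We also improve the $O^*(2^n)$ bound of Bodlaender and van Rooij for Intervalizing Coloured Graphs to $O(1.831^n)$.

## 1. Introduction

### The problem

We use the definitions of Chini and Saivasan [5]. A *history* consists of $n$ read and write events, a program order $po$, and a reads-from relation $rf$. The relation $rf$ links each read to a write on the same variable. A *memory model* specifies subrelations $po_{mm}\subseteq po$ and $rf_{mm}\subseteq rf$. As in [5], we treat these as available with the input. Let $po_{loc}$ be the restriction of $po$ to pairs of events on the same variable, and put

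$$E_1=po_{loc}\cup rf,\qquad E_2=po_{mm}\cup rf_{mm}.$$

Given a strict total order $tw$ on the writes, let $cf$ contain $(r,w)$ whenever $r$ reads from a write $v$, the write $w$ is on the same variable, and $(v,w)\in tw$. The history is *consistent* if some $tw$ makes both $E_1\cup tw\cup cf$ and $E_2\cup tw\cup cf$ acyclic.

The models SC, TSO and PSO are instances of this definition. For RMO, one removes the read–read pairs from $po_{loc}$ and adds an $O(n^2)$-time test that does not involve $tw$ [5, §4.2]. Our proofs cover this variant too, since all they use about $E_1$ is that each of its edges stays within one variable.

Throughout, $k$ is the number of writes and $d$ is the number of variables that are written. We assume $k\ge2$, since otherwise there is only one choice of $tw$.

### Previous results

The problem is NP-complete for SC [7]. Chini and Saivasan [5, Theorem 1] solve it for every memory model in time $O(2^k k^2n^2)$, by dynamic programming over all sets of writes. They also show that, under the Exponential Time Hypothesis (ETH), there is no $2^{o(k)}n^{O(1)}$ algorithm for SC, TSO or PSO. That lower bound does not determine the base of the exponential. To my knowledge, 2 has remained the best known base, even for SC.

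Other algorithms are parameterized by the number $t$ of threads. They take time $n^{O(t)}$ for SC [1, 2] and TSO [4], and $n^{O(t^2)}$ for PSO [4]. These bounds are incomparable with bounds in terms of $k$. Recent work on release–acquire models [8] concerns the different problem in which $rf$ is not given.

### New results

Let $\varphi=(1+\sqrt5)/2$.

**Theorem 1.** For every memory model as above, consistency can be decided deterministically in time

$$O(1.831^k+kn^2).$$

More precisely, after $O(kn^2)$ preprocessing, it can be decided within each of the following bounds:

* **(a)** $2^{k-d}\,k^{O(\log k)}$;
* **(b)** $\varphi^{k+2d}\,k^{O(1)}$.

There is no restriction on the number of threads, reads or variables. When the number of variables is bounded, (b) gives time $O(1.619^k+kn^2)$. Like the algorithm of [5], both algorithms use exponential space.

Section 5 gives two consequences. First, SC, TSO, PSO and RMO are equivalent under reductions that preserve $k$ and $d$, so the ETH lower bound extends to RMO. Second, Intervalizing Coloured Graphs can be solved in time $O(1.831^n)$ for any number of colours. The best previous bound I know for that problem is $O^*(2^n)$ [3].

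### Approach and credit

We reduce consistency to an ordering problem on the writes. A solution is a path through the lattice of sets of writes, and each algorithm searches a small part of that lattice.

For (a), we show that some solution passes only through sets generated by a closure rule from a short description. Reconstructing such a set saves one bit per variable.

For (b), we add a write greedily if it blocks nothing, and otherwise only when it is needed. The work lies in counting the sets that this search reaches. A dimension argument bounds their number by the number of *lean* sets, and a random experiment bounds the number of lean sets.

Several ingredients are known. Extending a prefix only when no read is pending on the variable is standard in this area [1, 2, 4]. Greedy rules like ours are used in exact algorithms for pathwidth [9, 14]. Lemma 3 uses the heavy-child idea [12]. Lemma 7 refines Pajor's form [10] of the Sauer–Shelah lemma, starting from its linear-algebra proof [6, 13]. Counting objects by the probability that a random decoder outputs them is in the spirit of [11].

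## 2. An ordering problem

An instance of **Write Ordering** consists of a set $W$ of $k$ elements, a partition of $W$ into $d$ nonempty *colours*, and a set $N(v)\subseteq W\setminus\{v\}$ for each $v\in W$. Write $C(v)$ for the colour of $v$, and put

$$N[v]=N(v)\cup\{v\},\qquad N(A)=\bigcup_{v\in A}N(v),\qquad N[A]=A\cup N(A).$$

Note that $N(A)$ may intersect $A$. The question is whether there is a *schedule*, that is, a linear order $<$ on $W$ such that

$$v<w,\quad C(v)=C(w),\quad u\in N[v]\qquad\Longrightarrow\qquad u<w. \tag{1}$$

Given a history, let $W$ be its set of writes, coloured by variable. Put a write $u\ne v$ into $N(v)$ if, for $i=1$ or $i=2$, an $E_i$-path leads from $u$ to $v$ or to a read that reads from $v$. Two graph searches from each write compute this instance in time $O(kn^2)$.

**Lemma 2.** The history is consistent if and only if $E_1$ and $E_2$ are acyclic and the instance has a schedule.

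*Proof.* Suppose $tw$ witnesses consistency. Then $E_1$ and $E_2$ are acyclic. Suppose (1) fails for $tw$ at $v,w,u$. Then $u\in N(v)$, so some $E_i$-path leads from $u$ to $v$ or to a read of $v$. Continue along a $tw$- or $cf$-edge to $w$. Either $w=u$ or $(w,u)\in tw$, so we obtain a cycle, a contradiction.

Conversely, suppose $E_1,E_2$ are acyclic and $<$ is a schedule. Let $R$ consist of the edges $(v,w)$ and $(r,w)$, where $v<w$ have the same colour and $r$ reads from $v$.

We claim that $E_i\cup R$ is acyclic. A cycle would have to use an $R$-edge. Let $w'$ and $w$ be the heads of two cyclically consecutive $R$-edges on it, possibly the same edge. The tail of the second is $v$ or a read of $v$, for some $v<w$ in $C(w)$. This tail is reached from $w'$ by a possibly empty $E_i$-path. Hence $w'\in N[v]$, and (1) gives $w'<w$. This cannot hold all the way around a cycle.

Let $tw$ be the restriction to $W$ of a topological order of $E_2\cup R$. It agrees with $<$ on each colour. Thus $cf\subseteq R$, and $E_2\cup tw\cup cf$ is acyclic.

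The graph $E_1\cup R$ is acyclic, has no edges between different variables, and totally orders the writes on each variable. So each of its paths from one write to another goes forward in $tw$. A cycle in $E_1\cup R\cup tw$ would therefore give a cycle in $tw$. Hence $E_1\cup tw\cup cf$ is acyclic too. ∎

### Moves

Let $S\subseteq W$. An element $v\in S$ is *closed* in $S$ if $N(v)\subseteq S$, and *open* otherwise. Let $L(S)$ be the set of closed elements and $B(S)$ the set of open elements. A colour is *busy* in $S$ if it contains an open element, and *free* otherwise.

A *move* adds to $S$ a new element whose colour is free in $S$. By (1), schedules are exactly the sequences of moves from $\emptyset$ to $W$. We use three immediate facts.

* A closed element stays closed when the set grows.
* Adding $w$ cannot turn any colour other than $C(w)$ from free to busy.
* After a sequence of moves from $\emptyset$, each colour has at most one open element, and that element is the last one added in its colour.

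Fix an arbitrary numbering of $W$. It is used to break all ties.

## 3. Many variables: proof of Theorem 1(a)

Fix a schedule $<$ for the analysis. If $w$ is first in its colour, put $D(w)=\emptyset$. Otherwise put $D(w)=N[v]$, where $v$ immediately precedes $w$ within its colour. By (1), all elements of $D(w)$ precede $w$.

Call $J\subseteq W$ an *ideal* if $D(w)\subseteq J$ for every $w\in J$. Let $\langle A\rangle$ be the least ideal containing $A$. Unions of ideals are ideals, and $\langle w\rangle$ is the disjoint union of $\{w\}$ and $\langle D(w)\rangle$.

An ideal meets each colour in a $<$-initial segment. If it contains $w$, then it contains $N[v]$ for every $v<w$ in $C(w)$, and these sets $N[v]$ do not contain $w$. Consequently, if $J$ and $J\cup\{w\}$ are distinct ideals, then adding $w$ to $J$ is a move.

Call a set *basic* if it is a singleton, or an initial segment in the fixed numbering of $W$ or of some $N[v]$. There are at most $(k+1)^2$ basic sets, including $\emptyset$. They do not depend on the schedule.

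**Lemma 3.** Let $J$ be an ideal, and let $F$ be $\emptyset$, $W$, or one of the sets $N[v]$. Suppose $|\langle F\rangle\setminus J|<2^r$ for an integer $r\ge0$. Then there is a chain of ideals from $J$ to $J\cup\langle F\rangle$, growing by one element at a time, whose members all have the form $J\cup\langle A\rangle$ with $A$ a union of at most $2r$ basic sets.

*Proof.* We use induction on $s=|\langle F\rangle\setminus J|$. The case $s=0$ is trivial. For $s\ge1$, the induction hypothesis gives the following statement.

> Let $J'\supseteq J$ be an ideal, let $w\in F\setminus J'$, and suppose $|\langle w\rangle\setminus J'|<2^{r'}$. Then there is such a chain from $J'$ to $J'\cup\langle w\rangle$, with each member described relative to $J'$ by at most $2r'$ basic sets.

Indeed, $|\langle D(w)\rangle\setminus J'|<s$, so we can apply induction to $J'$ and $D(w)$ and then add $w$. The last ideal needs only the basic set $\{w\}$, and $r'\ge1$.

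Choose $w_0\in F$ maximizing $|\langle w_0\rangle\setminus J|$. Use the statement with $r'=r$ to go from $J$ to $J\cup\langle w_0\rangle$. Then process the elements $w$ of $F$ in the fixed numbering, adding $\langle w\rangle$ each time. Just before $w$ is processed, the current ideal is

$$J'=J\cup\langle\{w_0\}\cup F'\rangle,$$

where $F'$ is an initial segment of $F$. This description uses two basic sets.

If $w\in J'$, there is nothing to do. Otherwise, $\langle w\rangle\setminus J'$ and $\langle w_0\rangle\setminus J$ are disjoint subsets of $\langle F\rangle\setminus J$, and the first is no larger than the second. Hence $|\langle w\rangle\setminus J'|\le s/2<2^{r-1}$. The statement with $r'=r-1$ continues the chain, using at most $2+2(r-1)$ basic sets in total. ∎

The algorithm does not know the schedule, so it cannot compute $\langle A\rangle$. It can, however, list candidates.

**Lemma 4.** Given $A\subseteq W$, one can compute in time $2^{k-d}k^{O(1)}$ a list of at most $2^{k-d}$ sets that contains $\langle A\rangle$ for every schedule.

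*Proof.* Start with $K=A$ and all colours inactive. Apply the following rules until nothing changes, and output $K$.

1. If an inactive colour $C$ meets $K$, activate it and let $p_C$ be the lowest-numbered element of $C\cap K$. Branch over all $T_C\subseteq C\setminus\{p_C\}$, and add $N[T_C]$ to $K$.
2. If $C$ is active and $K\cap C\not\subseteq T_C\cup\{p_C\}$, add $N(p_C)$ to $K$.

Each colour is activated at most once on each branch. So there are at most $\prod_C2^{|C|-1}=2^{k-d}$ outputs.

Fix a schedule and let $J=\langle A\rangle$. For each colour $C$ meeting $J$, let $b_C$ be the $<$-last element of $C\cap J$, and put $J_C=(C\cap J)\setminus\{b_C\}$. Then $N[J_C]\subseteq J$. Follow the branch that always chooses $T_C=J_C\setminus\{p_C\}$.

On this branch $K\subseteq J$ throughout. Rule 1 clearly preserves this. If Rule 2 applies, the element of $K\cap C$ outside $T_C\cup\{p_C\}$ must be $b_C$. Then $p_C\ne b_C$, so $p_C\in J_C$ and $N(p_C)\subseteq J$.

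At termination we have

$$b_C\in K\quad\Longrightarrow\quad N[J_C]\subseteq K. \tag{2}$$

Indeed, if $b_C\in K$ then $C$ is active. Either $p_C=b_C$ and $T_C=J_C$, or the condition of Rule 2 holds and $N[p_C]\subseteq K$.

Suppose some $b_C$ is missing from the final $K$, and take the $<$-last such element. Since $b_C\in\langle A\rangle\setminus A$, we have $b_C\in D(w)$ for some $w\in J$. Put $C'=C(w)$. Then $b_C<w\le b_{C'}$, so $b_{C'}\in K$. By (2),

$$b_C\in D(w)\subseteq N[J_{C'}]\subseteq K,$$

a contradiction. Thus every $b_C$ lies in $K$, and (2) gives $K=J$. ∎

**The algorithm.** Put $r=\lceil\log_2(k+1)\rceil$. Apply Lemma 4 to every union of at most $2r$ basic sets, and store the outputs in a trie. There are at most $(k+1)^{4r}2^{k-d}$ of them. Search for a sequence of moves from $\emptyset$ to $W$ that stays among the stored sets.

Any sequence found is a schedule. If a schedule exists, Lemma 3 with $J=\emptyset$ and $F=W$ shows that the search succeeds. Together with Lemma 2, this proves Theorem 1(a).

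## 4. Few variables: proof of Theorem 1(b)

### 4.1 The algorithm

To *saturate* a set $S$, repeatedly add an element $v\notin S$ whose colour is free and which satisfies $N(v)\subseteq S$, until there is none.

A *round* from a saturated set $S$ is specified by an element $x\in W\setminus L(S)$ such that the elements of $N[x]\setminus S$ have pairwise distinct colours, all free in $S$. The round first adds the nonempty set $N[x]\setminus S$, and then saturates.

Let $S_0$ be the saturation of $\emptyset$. A *state* is a set reachable from $S_0$ by rounds. The algorithm enumerates the states by graph search and accepts if $W$ is one of them. It spends $k^{O(1)}$ time per state.

**Lemma 5.** A schedule exists if and only if $W$ is a state.

*Proof.* Saturation and rounds consist of moves, which proves one direction. For the other, call $S$ *completable* if some sequence of moves leads from $S$ to $W$.

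A saturation step, adding $v$, preserves completability. To see this, move $v$ to the front of a completing sequence. Each set before the old position of $v$ gains only the closed element $v$, so no free colour becomes busy.

Now let $S\ne W$ be a completable state, with completing sequence $v_1,v_2,\dots$. Let $j$ be least such that $S\cup\{v_1,\dots,v_j\}$ has a closed element $x\notin L(S)$. No new element closes before move $j$. Until that move, the colours busy in $S$ stay busy, and each of $v_1,\dots,v_{j-1}$ keeps its colour busy once added. Hence $v_1,\dots,v_j$ have distinct colours, all free in $S$.

These $j$ elements can therefore be added in any order. Add those in $N[x]\setminus S$ first. This shows that $x$ specifies a round leading to a larger completable state. Repeating the argument, we reach $W$. ∎

It remains to prove that there are at most $\varphi^{k+2d}$ states. The rest of this section is analysis only.

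### 4.2 The structure of states

Call $S\subseteq W$ *regular* if it satisfies the following three conditions.

* **(R1)** Each colour has at most one open element.
* **(R2)** $B(S)\subseteq N(L(S))$.
* **(R3)** There is a strict linear order $\prec$ on $B(S)$ such that, for $b,b'\in B(S)$, if $b\in N(u)$ for some $u\in L(S)\cap C(b')$, then $b\prec b'$.

**Lemma 6.** Let $S$ be a state, reached by rounds $S_0\subset S_1\subset\dots\subset S_m=S$. Then $S$ is regular. Moreover, each colour $C$ has an index $i(C)\le m$, equal to $m$ if $C$ is free in $S$, such that

$$v\in L(S)\iff N(v)\subseteq S_{i(C)}\qquad\text{for all }v\in C. \tag{3}$$

*Proof.* Condition (R1) holds because $S$ is reached by moves. An open element cannot have been added by saturation. So it was added as a member of $N(x)$ in a round that closed $x$. This gives (R2).

For (R3), order the open elements by the time they were added. If $u\in L(S)\cap C(b')$, then $u$ was already present and closed when $b'$ was added. So all of $N(u)$ was added before $b'$.

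If $C$ is free in a saturated set $S_i$, then

$$S_i\cap C=\{v\in C:N(v)\subseteq S_i\}.$$

With $i=m$, this proves (3) for the colours free in $S$. Suppose instead that $C$ has an open element $b$, added in the round from $S_i$ to $S_{i+1}$. Then $C$ is free in $S_i$. No other element of $C$ is added in the first part of that round, and none is added after $b$. Thus $L(S)\cap C=S_i\cap C$, and we take $i(C)=i$. ∎

For a regular set $S$, define

$$X(S)=S\setminus N(L(S)).$$

By (R2), $X(S)\subseteq L(S)$. These are the closed elements that no other closed element needs. Call $S$ *lean* if it is regular and

$$|X(S)|\le |N(X(S))|+|B(S)|. \tag{4}$$

A state need not be lean. Nevertheless, we show that there are no more states than lean sets.

### 4.3 From states to lean sets

A family $\mathcal Q$ *shatters* a set $X$ if every subset of $X$ equals $Q\cap X$ for some $Q\in\mathcal Q$. For $P,Z'\subseteq W$, write

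$$P|Z'=\{v\in P:N(v)\subseteq Z'\}.$$

**Lemma 7.** Let $\mathcal P$ be a nonempty family of subsets of $W$ such that $N(P)=Z$ for all $P\in\mathcal P$. Then

$$\mathcal Q=\{P|Z':P\in\mathcal P,\ Z'\subseteq Z\}$$

shatters at least $|\mathcal P|$ sets $X$ with $N(X)=Z$.

*Proof.* Define $f_X:\mathcal Q\to\mathbb R$ by $f_X(Q)=1$ if $X\subseteq Q$, and $f_X(Q)=0$ otherwise. These multilinear monomials span $\mathbb R^{\mathcal Q}$. If $X$ is not shattered, some $A\subseteq X$ does not occur as $Q\cap X$, and so

$$\prod_{v\in A}f_{\{v\}}\prod_{v\in X\setminus A}(1-f_{\{v\}})=0.$$

Expanding this identity expresses $f_X$ through functions $f_{X'}$ with $X'\subsetneq X$. By induction, the functions $f_X$ with $X$ shattered span $\mathbb R^{\mathcal Q}$.

Define a linear map $\Pi:\mathbb R^{\mathcal Q}\to\mathbb R^{\mathcal P}$ by

$$(\Pi f)(P)=\sum_{Z'\subseteq Z}(-1)^{|Z\setminus Z'|}f(P|Z').$$

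We have $P|Z=P$. For $Z'\ne Z$ we have $P|Z'\notin\mathcal P$, because $N(P|Z')\subseteq Z'$. So if $f$ vanishes outside $\mathcal P$, then $\Pi f$ is its restriction to $\mathcal P$. Hence $\Pi$ is onto.

A shattered set $X$ lies in a member of $\mathcal P$, so $N(X)\subseteq Z$. Furthermore,

$$(\Pi f_X)(P)=f_X(P)\sum_{N(X)\subseteq Z'\subseteq Z}(-1)^{|Z\setminus Z'|},$$

which is zero unless $N(X)=Z$. Therefore the functions $\Pi f_X$, with $X$ shattered and $N(X)=Z$, span a space of dimension $|\mathcal P|$. ∎

**Lemma 8.** The number of states is at most the number of lean sets.

*Proof.* Define the *type* of a regular set $S$ to be the pair

$$(M,Z)=\big(N(L(S)),\,N(X(S))\big).$$

We prove the inequality separately for each type. By (R2), every regular set of type $(M,Z)$ has the same set of open elements, namely

$$B=\{v\in M:N(v)\not\subseteq M\}.$$

In particular, all these sets have the same busy colours. Each such $S$ is the disjoint union of $M$ and $X(S)$.

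Let $\mathcal P$ consist of the sets $X(S)$ for the states $S$ of this type, and assume it is nonempty. Its size is the number of these states. Define $\mathcal Q$ as in Lemma 7. Let $X$ be shattered by $\mathcal Q$, with $N(X)=Z$. Then $X$ is disjoint from $M$. By Lemma 7, it suffices to prove that $S'=M\cup X$ is lean and has type $(M,Z)$.

*Regularity and type.* We have $X\subseteq X(S)$ for some state $S$ of this type, so $S'\subseteq S$. The elements of $B$ are therefore open in $S'$. Every other element $v$ of $S'$ lies in $L(S)$, so it satisfies $N(v)\subseteq M$ and is closed in $S'$. Thus

$$B(S')=B,\qquad L(S')=(M\setminus B)\cup X\subseteq L(S).$$

Also $N(L(S'))=N(M\setminus B)\cup Z=N(L(S))=M$. It follows that $S'$ inherits (R1)–(R3) from $S$, that $X(S')=X$, and that $S'$ has type $(M,Z)$.

*Inequality (4).* Introduce a real variable $z_u$ for each $u\in Z$, and a real variable $\tau_C$ for each busy colour $C$. For a free colour, let $\tau_C$ be the constant 1. For $v\in X$, consider the affine function

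$$g_v=\sum_{u\in N(v)}z_u-\tau_{C(v)}$$

on $\mathbb R^{|Z|+|B|}$. We claim that for each $Q\in\mathcal Q$ there is a point at which $g_v<0$ for all $v\in X\cap Q$ and $g_v>0$ for all $v\in X\setminus Q$.

Write $Q=X(S)|Z'$ for a state $S$ of this type. Take $S_0,\dots,S_m$ and the indices $i(C)$ from Lemma 6. For $u\in Z'$, let $j(u)$ be the least $j$ with $u\in S_j$. For $u\in Z\setminus Z'$, let $j(u)=m+1$.

An element $v\in X$ is outside $M$, so it belongs to $X(S)$ exactly when it belongs to $L(S)$. By (3),

$$v\in Q\iff j(u)\le i(C(v))\ \text{ for all }u\in N(v).$$

Set

$$\tau_C=k^{2(i(C)-m)},\qquad z_u=k^{2(j(u)-m)-1}.$$

This gives $\tau_C=1$ for free colours, as required. If $v\in Q$, the sum in $g_v$ has fewer than $k$ terms, each at most $\tau_{C(v)}/k$. If $v\notin Q$, one of its terms is at least $k\tau_{C(v)}$. This proves the claim.

Since $X$ is shattered, the functions $g_v$ attain all $2^{|X|}$ strict sign patterns. Every nontrivial linear combination of them therefore takes both positive and negative values, so it is not constant. Their linear parts are thus linearly independent, and $|X|\le|Z|+|B|$. ∎

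### 4.4 Counting lean sets

**Lemma 9.** There are at most $\varphi^{k+2d}$ lean sets.

*Proof.* Put $q=1/\varphi$. We use the identities

$$q+q^2=1,\qquad q^2+q^3=q,\qquad 1-q^3=2q^2.$$

Consider the following experiment, in which all random choices are independent.

1. Put each element of $W$ into a set $T$ with probability $q^2$. Set $K=N[T]$.
2. For each colour, rank its elements uniformly at random, and toss a coin that shows heads with probability $q^3$. *Mark* the colour if its coin shows heads and it has at least two open elements in $K$.
3. While $K$ has an open element $v$ whose colour is marked or contains an open element of higher rank, take the lowest-numbered such $v$ and add $N(v)$ to $K$.
4. Output $K$.

Step 3 terminates because $K$ grows in each iteration. We show that every lean set is output with probability at least $q^{k+2d}$. These probabilities sum to at most 1, so the lemma follows.

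Fix a lean set $S$, and abbreviate $L=L(S)$, $B=B(S)$ and $X=X(S)$. By (R2), $N[L]=S$. For the rest of the proof, "busy" and "free" refer to $S$.

**A partial cover of $S$.** The sets $X$ and $N(X)$ are disjoint, so (4) gives $2|X|\le|N[X]|+|B|$. Start with $G=X$. While some $u\in L$ satisfies $|N[u]\setminus N[G]|\ge2$, add $u$ to $G$. This preserves the inequality $2|G|\le|N[G]|+|B|$. For the final $G$, put $Y=S\setminus N[G]$. Then

$$2|G|+|Y|\le|S|+|B|. \tag{5}$$

For $y\in Y$, let

$$\Gamma_y=\{u\in L:y\in N[u]\}.$$

These sets are nonempty and disjoint from $G$. They are pairwise disjoint by the stopping rule for $G$.

If $y\in Y\cap L$, then $|\Gamma_y|\ge2$. Indeed, $y\in\Gamma_y$, and since $y\notin X$ we have $y\in N(u)$ for another element $u\in L$. Consequently,

$$Y_1=\{y\in Y:|\Gamma_y|=1\}\subseteq B.$$

For $y\in Y_1$, write $\Gamma_y=\{u_y\}$. Put $U=\{u_y:y\in Y_1\}$, so that $|U|=|Y_1|$.

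**The main event.** Let $\mathcal E$ be the event that $G\subseteq T\subseteq L$ and that $T$ meets $\Gamma_y$ for every $y\in Y\setminus Y_1$. Each such $\Gamma_y$ is met with probability at least $1-q^2=q$. The conditions concern disjoint sets of elements, so (5) gives

$$\Pr[\mathcal E]\ \ge\ q^{2|G|}\,q^{k-|L|}\,q^{|Y|-|U|}\ \ge\ q^{k+2|B|-|U|}. \tag{6}$$

None of these conditions involves an element of $U$. On $\mathcal E$ we have

$$N[T]=S\setminus\{y\in Y_1:u_y\notin T\}. \tag{7}$$

**One event for each colour.** For a colour $C$, put $t_C=|U\cap C|$ and $H_C=(U\cap C)\setminus T$. Call $C$ *good* if at least one of the following holds:

* $H_C=\emptyset$;
* $C$ is busy, its coin shows tails, and its element of $B$ outranks every element of $H_C$;
* $C$ is free, its coin shows heads, and $|H_C|\ge2$.

This event depends only on $T\cap U\cap C$ and on the coin and ranking of $C$. Hence $\mathcal E$ and the $d$ events "$C$ is good" are mutually independent.

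Suppose $C$ is busy. Given $|H_C|=h\ge1$, it is good with probability

$$\frac{1-q^3}{h+1}=\frac{2q^2}{h+1}\ge q^{2h}.$$

Here equality holds at $h=1$, and increasing $h$ by one multiplies the left side by at least $2/3>q^2$. The lower bound $q^{2h}$ also holds for $h=0$. Therefore

$$\Pr[C\text{ is good}]\ \ge\ \mathbb E\big[q^{2|H_C|}\big]=(q^2+q\cdot q^2)^{t_C}=q^{t_C}.$$

Suppose $C$ is free. If $t_C\le2$, then $H_C=\emptyset$ with probability $q^{2t_C}\ge q^{t_C+2}$. If $t_C\ge3$, fix two elements of $U\cap C$. With probability $q^2q^3\ge q^{t_C+2}$, both are outside $T$ and the coin shows heads. In either case,

$$\Pr[C\text{ is good}]\ge q^{t_C+2}.$$

There are $d-|B|$ free colours, and $\sum_Ct_C=|U|$. By (6), the probability that $\mathcal E$ holds and all colours are good is at least

$$q^{k+2|B|-|U|}\cdot q^{|U|+2(d-|B|)}=q^{k+2d}.$$

**On this event, the output is $S$.** Consider any $K$ with $N[T]\subseteq K\subseteq S$. By (7), we have $S\setminus K\subseteq Y_1$ and $L\subseteq K$. The open elements of $K$ are exactly the elements of $B\cap K$ and the elements $u_y$ with $y\in S\setminus K$. Each such $u_y$ lies in the set $H_C$ of its colour.

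Step 3 cannot select an element $b\in B$ in such a set $K$. To see this, let $C=C(b)$. If $H_C=\emptyset$, then $b$ is the only possible open element of $C$, both in $N[T]$ and in $K$. So $C$ is unmarked and $b$ has no competitor. Otherwise the coin of $C$ shows tails and $b$ outranks all of $H_C$.

Thus Step 3 selects only elements of $L$. Since $N(L)\subseteq S$, the inclusion $K\subseteq S$ is maintained.

Suppose the process stops with $K\ne S$. Let $y$ be the $\prec$-largest element of $S\setminus K\subseteq B$, where $\prec$ is the order from (R3). Let $C=C(u_y)$. Then $u_y$ is open in $K$ and belongs to $H_C$.

* If $C$ is free, goodness implies that its coin shows heads and $|H_C|\ge2$. All elements of $H_C$ were open in $N[T]$, so $C$ is marked.
* If $C$ is busy, let $b$ be its element of $B$. Since $y\in N(u_y)$, condition (R3) gives $y\prec b$. Hence $b\in K$. The element $b$ is open in $K$ and outranks $u_y$.

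In both cases Step 3 could still select $u_y$, a contradiction. So the output is $S$. ∎

By Lemmas 8 and 9, there are at most $\varphi^{k+2d}$ states. Together with Lemmas 2 and 5, this proves Theorem 1(b).

## 5. The combined bound and its consequences

**Completing the proof of Theorem 1.** Use algorithm (a) if $d\ge0.128k$, and algorithm (b) otherwise. In the first case, $2^{k-d}\le2^{0.872k}$. In the second, since $\log_2\varphi<0.69425$,

$$\varphi^{k+2d}\le\varphi^{1.256k}\le2^{0.872k}.$$

We have $2^{0.872}<1.8303$, so both running times, including their subexponential factors, are $O(1.831^k)$. This bound holds for every instance of Write Ordering. The reduction in Lemma 2 adds $O(kn^2)$. ∎

The reduction to Write Ordering can also be reversed.

**Corollary 10.** Write Ordering and the consistency problems for SC, TSO, PSO and RMO reduce to one another in polynomial time, preserving $k$ and $d$. In particular, RMO-consistency has no $2^{o(k)}n^{O(1)}$ algorithm unless ETH fails.

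*Proof.* Lemma 2 gives one direction, after rejecting the histories that fail the polynomial-time acyclicity tests.

Conversely, take an instance of Write Ordering. For each $v\in W$, create a thread consisting of one write of a fresh value to the variable $C(v)$. For each pair with $u\in N(v)$, create a thread that first reads from $u$ and then reads from $v$. For RMO, declare the second read dependent on the first.

All program-order edges join dependent reads, and all reads-from edges join different threads. So in each of the four models, as defined in [5, §4.2], we have $E_1\subseteq E_2=po\cup rf$. This graph is acyclic, so the additional test for RMO also passes. No write reaches another write, and a write $u\ne v$ reaches a read of $v$ exactly when $u\in N(v)$. Lemma 2 therefore recovers the original instance.

The last claim follows from the ETH lower bound for SC in [5]. ∎

In **Intervalizing Coloured Graphs**, the input is a properly coloured graph. The question is whether edges can be added to make it an interval graph that is still properly coloured.

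**Corollary 11.** Intervalizing Coloured Graphs on $n$ vertices can be solved deterministically in time $O(1.831^n)$, for any number of colours.

*Proof.* Let $W$ be the vertex set with its given colours, and let $N(v)$ be the neighbourhood of $v$. We must decide whether there are intervals such that adjacent vertices get intersecting intervals and vertices of the same colour get disjoint ones. We show that this is equivalent to the existence of a schedule.

Given a schedule with position function $\pi$, assign to $v$ the interval

$$\Big[\pi(v),\ \max_{u\in N[v]}\pi(u)\Big].$$

Adjacent vertices get intersecting intervals. By (1), vertices of the same colour get disjoint intervals.

Conversely, given such intervals, order the vertices by left endpoint. Let $v<w$ have the same colour, and let $u\in N[v]$. The interval of $u$ starts no later than the interval of $v$ ends, which is strictly before the interval of $w$ starts. So $u<w$, and (1) holds. ∎
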